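# Magnetized conic D-branes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A D-brane pulled by an external force can end in a cone. Hashimoto, Kinoshita and Murata found the half-angle $\cot^2\theta=1/(2d-2)$ in three examples and proposed that it holds for every such $d$-dimensional cone. We show that it does not. A D$d$–D0 bound state in a uniform RR field forms a round cone with $\cot^2\theta=(3d+2)/16$, which is a different angle for $d=4,6,8$. We then prove the correct form of universality. In any non-degenerate axisymmetric background, a cone with $U(d/2)$-invariant worldvolume flux has one of three angles, and all three occur. For $d\ge3$ the original formula holds if and only if the flux along the cone vanishes identically. We also construct exact solutions of D0-brane matrix mechanics that resolve the new apex, and prove that they approach the same angle.

## 1 Introduction

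A charged liquid surface in an electric field forms a Taylor cone, whose angle does not depend on the liquid or on the field strength [1]. Hashimoto, Kinoshita and Murata (HKM) [2] found a counterpart in string theory. They studied a D2–D0 bound state in Ramond–Ramond (RR) flux, a D$p$-brane in NSNS flux, and a probe D7-brane in AdS/CFT. In each case the Dirac–Born–Infeld (DBI) action gave a cone $\mathbf R_+\times S^{d-1}$ with

$$\cot^2\theta=\frac1{2(d-1)} .\tag{1.1}$$

They conjectured that this angle is universal.

The same cone had appeared in work of Filev and Johnson [3] on critical embeddings, and it is a minimal cone of a weighted area functional studied by Dierkes [4]. Its scaling exponents continue to appear in holographic models [5]. In these examples the problem reduces near the apex to the single functional $\int d\rho\,\rho^{d-1}\sqrt{f(1+f_\rho^2)}$. We know of no earlier proof of the conjecture and of no counterexample.

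The proposal contains two statements: that the angle is independent of the background, and that $d$ alone fixes it. We prove the first for non-degenerate axisymmetric backgrounds, and we disprove the second.

The missing ingredient is magnetic flux along the cone. For $d=2m$ a round brane can carry a gauge field $A=a(\rho)\eta$, where $\eta$ is the Hopf one-form of $S^{2m-1}$. Such fields are familiar from abelian DBI instantons [6,7]. We find that the complete list of angles is

$$
\cot^2\theta=
\begin{cases}
\dfrac1{2(d-1)} & a\equiv0,\\[8pt]
\dfrac{3d+2}{16} & a\not\equiv0,\ a(0)=0,\\[8pt]
\dfrac12 & a(0)\neq0 .
\end{cases}\tag{1.2}
$$

In the second line there is no source at the apex. In the third line, for $d\ge4$, the field strength has the $\rho^{-2}$ singularity of an abelian DBI instanton. The first two lines give the following half-angles.

| $d$ | 2 | 4 | 6 | 8 |
|---|---|---|---|---|
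| without flux | 54.7° | 67.8° | 72.5° | 75.0° |
| with flux | 54.7° | 46.9° | 41.8° | 38.1° |

All three lines agree at $d=2$, the only dimension in which [2] had flux along the cone.

In Sec. 2 we set up the force balance and the equations of motion. In Sec. 3 we construct the cones as solutions of the full DBI equations, and prove (1.2) without a power-law ansatz. Sec. 4 treats perturbations of the new cone and its resolution by D0-brane matrices. Sec. 5 discusses the scope of the results.

## 2 Magnetized cone under an external force

### 2.1 Force balance with two tensions

Consider a cone in flat space. Let $r$ be the distance from the apex and $\rho=r\sin\theta$ the distance from the axis. Suppose the tension is $\sigma\propto r^\alpha$ along the generator and the Hopf circle, and $\beta\sigma$ along the other $d-2$ directions. An axial force has no $\rho$ component, so in that direction the stresses must balance each other:

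$$\frac1{r^{d-1}}\frac d{dr}\left(r^{d-1}\sigma\sin\theta\right)=\frac{[1+(d-2)\beta]\,\sigma}{\rho}.$$

This gives

$$(\alpha+d-1)\sin^2\theta=1+(d-2)\beta .\tag{2.1}$$

For isotropic tension, $\beta=1$, this is the HKM relation $\tan^2\theta=(d-1)/\alpha$. Magnetic flux will change both $\alpha$ and $\beta$.

### 2.2 Treatment in a general background

We use the axisymmetric spacetimes of [2], in coordinates where

$$ds^2=\mathsf A_{ij}dy^idy^j+M\,d\rho^2+N\,d\zeta^2+\rho^2d\Omega_{d-1}^2+\cdots ,$$

with $M=N=1$ on the axis. The brane fills the $y^i$, which include time, and is embedded as $\zeta=f(\rho)$. As in [2], we consider backgrounds in which its other positions and its field strength along $y^i$ can consistently be held constant.

We set $2\pi\alpha'=1$ and write

$$m=\frac d2,\qquad n=m-1,\qquad u=\frac{\rho^2}2,\qquad k=\frac{df}{d\rho}.$$

A prime denotes $d/du$ along the brane, and subscripts $u,\zeta$ denote partial derivatives. The DBI and Wess–Zumino terms give the energy (see Appendix A)

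$$E=\int du\,\big[TR^nS-Ca^na'+Qu^n\big],\qquad R=\sqrt{u^2+a^2},\quad S=\sqrt{a'^2+M+Nk^2}.\tag{2.2}$$

Here $T=e^{-\Phi}\sqrt{-\det(\mathsf A+B+F)_{ij}}$, while $C$ and $Q$ come from RR potentials. We allow $M,N,T^2,C,Q$ to be arbitrary smooth functions of $(u,\zeta)$. For odd $d$ we set $a\equiv C\equiv0$.

We call a point of the axis *non-degenerate* if it is of one of two types.

* **Type A:** $T>0$ and $T_\zeta\neq\pm C_\zeta$. Dissolved branes of either charge feel a nonzero force there.
* **Type B:** $T=0$ and $\partial_\zeta T^2\neq0$. This is the vanishing locus of an electric or NSNS field.

A thermal horizon, where $T^2$ has a double zero, is excluded, as it is in [2].

Introduce

$$\Pi=\frac{TR^n}S,\quad s=\frac{uS}R,\quad \chi=\frac{u+aa'}{RS},\quad \nu=\frac{a^na'}{R^nS},\quad \mu=\frac{u^n}{R^nS}.$$

Write (2.2) with an arbitrary parameter along the profile and vary $a$, $f$ and $u$. The result is

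$$(\Pi a')'=\frac{n\Pi s^2a}{u^2}+a^nC',\tag{2.3}$$

$$(N\Pi\rho k)'=R^nS\,(T_\zeta-\nu C_\zeta+\mu Q_\zeta)+\tfrac12\Pi(M_\zeta+N_\zeta k^2),\tag{2.4}$$

$$(M\Pi)'=R^nS\,(T_u-\nu C_u-\mu f'Q_\zeta)+\tfrac12\Pi(M_u+N_uk^2)+\frac{\Pi\,(Nk^2+2ns^2)}{2u}.\tag{2.5}$$

By reparametrization invariance, $a'\times(2.3)+f'\times(2.4)+(2.5)$ is an identity.

Let a dot denote $d/dt$ with $t=\ln\rho$, and put $p=(\ln\Pi)^{\cdot}$ and $Z=\rho S^2$. Multiplying (2.5) by $\rho^2/\Pi$ and (2.4) by $\rho/(N\Pi)$ gives

$$Mp=k^2+2ns^2+\frac ZT\big[\rho(T_u-\nu C_u)-\mu kQ_\zeta\big]+O(\rho^2),\tag{2.6}$$

$$\dot k+k(1+p)=\Lambda Z+O(\rho^2),\qquad \Lambda=\frac{T_\zeta-\nu C_\zeta+\mu Q_\zeta}{NT}.\tag{2.7}$$

Since $M,N=1+O(u)$, each $O(\rho^2)$ here is $\rho^2$ times a smooth function of $(\rho,f,k)$. The definitions also give

$$
\begin{aligned}
(\ln R)^\cdot&=2s\chi, & (\ln S)^\cdot&=(\ln T)^\cdot+2ns\chi-p,\\
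(\ln Z)^\cdot&=1+2(\ln S)^\cdot,\quad & (\ln s)^\cdot&=2-2s\chi+(\ln S)^\cdot .
\end{aligned}\tag{2.8}
$$

Place the apex at $\zeta=0$. By a *conic solution* we mean a solution on $0<\rho<\rho_0$, lying in the region $T>0$, such that as $\rho\to0$

$$f\to0,\qquad k\to k_0\in\mathbf R\setminus\{0\},\qquad da/d\rho\ \text{ stays bounded}.$$

Then $\cot\theta=|k_0|$, and $a$ has a limit $a_0$. Near the apex $M+Nk^2>1$, so

$$S\ge1,\qquad |\chi|\le1,\qquad|\nu|\le1,\qquad \mu\le1/S,\qquad s\le S.\tag{2.9}$$

## 3 Conic D-branes and their universal angles

We construct cones with the unstable manifold theorem. It states that the trajectories of a smooth vector field that tend to a hyperbolic fixed point as $t\to-\infty$ form, locally, a smooth manifold tangent to the unstable eigenspace. The manifold is analytic if the field is.

### 3.1 Magnetized cone in RR flux

#### 3.1.1 Conic solution

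A D$2m$-brane in flat space, with a constant RR electric field $c>0$ acting on its D0 charge, has

$$M=N=T=1,\qquad Q=0,\qquad C=-c\zeta .\tag{3.1}$$

For $m=1$ this is the first example of [2]. Every point of the axis is of type A. The local construction uses nothing else, so we carry it out at any type A point.

Let $a$ and $a'$ have a common sign. Use the variables $\epsilon=\rho^{1/2}$, $h=f/\rho$, $k$, $Z$ and $s$. Then

$$\frac1S=\frac\epsilon{\sqrt Z},\quad \frac uR=\frac{s\epsilon}{\sqrt Z},\quad \frac{a'}S=\pm\sqrt{1-\frac{M+Nk^2}{S^2}},\quad \frac aR=\pm\sqrt{1-\frac{u^2}{R^2}} .$$

Together with $\dot\epsilon=\epsilon/2$ and $\dot h=k-h$, equations (2.6)–(2.8) therefore form an autonomous system that is smooth through $\epsilon=0$. Since $a'\neq0$, it implies (2.3) as well.

At $\epsilon=0$ we have $\chi=1$, $\mu=0$ and $|\nu|=1$, so $\Lambda$ equals a nonzero constant $\lambda$. Reflecting $\zeta$ if necessary, we take $\lambda>0$. The system at $\epsilon=0$ is

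$$
\begin{aligned}
\dot k&=\lambda Z-k(1+k^2+2ns^2),\\
(\ln Z)^\cdot&=1-2k^2+4ns(1-s),\\
(\ln s)^\cdot&=2(1-s)(1+ns)-k^2 .
\end{aligned}\tag{3.2}
$$

It has the fixed point

$$s=\frac34,\qquad h=k=k_0=\sqrt{\frac{3m+1}8},\qquad \lambda Z=\frac{3m}2k_0 .\tag{3.3}$$

In the variables $(\ln k,\ln Z,\ln s)$ the Jacobian there is

$$J=\begin{pmatrix}-\frac{3m}2-2k_0^2&\frac{3m}2&-\frac94n\\[2pt] -4k_0^2&0&-\frac32n\\[2pt] -2k_0^2&0&-\frac34(m+1)\end{pmatrix},$$

and

$$\det(\gamma-J)=\Big(\gamma+\frac{3m}2\Big)\Big(\gamma^2+\frac{3m+2}2\,\gamma+\frac{3(3m+1)}4\Big).\tag{3.4}$$

All three roots have negative real part. The other two eigenvalues are $-1$, from $h$, and $1/2$, from $\epsilon$. The unstable manifold is thus a curve transverse to $\epsilon=0$. Exactly one trajectory with $\epsilon>0$ leaves (3.3), and it is a conic solution of the full equations with $a_0=0$ and

$$\cot^2\theta=\frac{3m+1}8=\frac{3d+2}{16}.\tag{3.5}$$

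In the background (3.1), with $a>0$, we have $\lambda=c$ and the system is analytic in $\epsilon^2=\rho$. The solution is then a convergent series,

$$f=k_0\rho+O(\rho^2),\qquad a=\sqrt{\frac{2mk_0}{3c}}\;\rho^{3/2}\,\big(1+O(\rho)\big).\tag{3.6}$$

For $m=1$ this reproduces both the slope $1/\sqrt2$ and the field $F_{12}=3^{1/2}2^{-3/4}(c\rho)^{-1/2}$ of [2]. For $m=2,3,4$ it contradicts (1.1).

The solution (3.6) has two further properties.

First, nothing is attached to the apex. The gauge field has norm $a/\rho\to0$, and $|F|=O(\rho^{-1/2})$. The energy density and its derivatives with respect to $F$ and $\partial f$ are $O(\rho^{-m/2})$, while a small sphere has area proportional to $\rho^{2m-1}$. So the energy is locally finite and the field equations have no delta-function source.

Second, the solution extends to all $\rho$. Equation (2.4) integrates to $\Pi\rho k=ca^m/m$. Since $|k|<S$, this gives

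$$c|a|^m<m\rho\,(u^2+a^2)^{(m-1)/2},$$

which bounds $a$ on bounded intervals of $\rho$. By (2.6), $\Pi$ is nondecreasing. Hence $S=R^n/\Pi$, and with it $a'$ and $k$, cannot diverge at any finite $\rho>0$.

For $m=1$, (2.3) gives $|1-cf|=|a'|/S<1$. The D2-brane therefore never reaches the second singular surface $f=2/c$, where [2] expected it to terminate.

#### 3.1.2 Force balance

In an orthonormal frame on the brane, the field strength is $F_1=a'/\sqrt{1+k^2}$ in the plane of the generator and the Hopf circle. It is $F_2=a/u$ in each of the other $n$ planes. The DBI stress tensor [2] gives

$$\sigma=\frac{(1+F_2^2)^{n/2}}{\sqrt{1+F_1^2}},\qquad \beta=\frac{1+F_1^2}{1+F_2^2}.$$

For $a\propto\rho^{3/2}$ we find $\alpha=1-d/4$ and $\beta\to\frac9{16}\sin^2\theta$. Then (2.1) gives $1/\sin^2\theta=(3d+18)/16$, in agreement with (3.5).

The tension at the apex is finite and nonzero for $d=4$, and it diverges for $d=6,8$. So these cones do not arise from the cancellation of tension that produces (1.1).

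### 3.2 Other cones and other backgrounds

**Cones with $a_0\ne0$.** At a type A point, fix $a_0\ne0$ and the sign of $a'$. Replace the variable $s$ by $b=(a-a_0)/\rho$. Now $s=\epsilon^3\sqrt Z/(2R)$ and $\dot b=-b+\epsilon\sqrt Z\,a'/S$, so the system is again smooth. At $\epsilon=0$ it reads

$$\dot k=\lambda Z-k(1+k^2),\qquad(\ln Z)^\cdot=1-2k^2 .$$

There is a fixed point at $b=0$, $h=k=1/\sqrt2$, $\lambda Z=3k/2$. Its eigenvalues are $1/2,-1,-1$ and the roots of $\gamma^2+\frac52\gamma+3$. It therefore gives exactly one cone, with $\cot^2\theta=1/2$.

**Cones without flux.** At a type B point, let $d\ge3$ and $a\equiv0$, which solves (2.3). Orient $\zeta$ so that $\partial_\zeta T^2>0$. Then $T^2/\rho$ is a smooth positive function of $(\rho,h)$ for $h>0$ and small $\rho$.

By the identity below (2.5), equation (2.7) with $p$ taken from (2.6) is a nonzero multiple of (2.4). It defines a smooth system for $(\epsilon,h,k)$, which at $\epsilon=0$ is

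$$\dot h=k-h,\qquad \dot k=(1+k^2)\Big[\frac1{2h}-(d-1)k\Big].$$

At $h=k=(2d-2)^{-1/2}$ the Jacobian has negative trace and positive determinant. Again there is exactly one cone. This is the cone of [2,3], now obtained as an exact solution in a general background.

**Examples.**

* The NSNS background of [2] has $T^2=1-c^2\zeta^2$ and $C=0$. The points $c\zeta=\pm1$ are of type B, and all points with $0<|c\zeta|<1$ are of type A.
* A D7-brane in AdS$_5$-Schwarzschild$\times S^5$ has $C=r^4$ and $T^2=r^4(r^4-r_{\rm H}^4)$, where $r$ is the Schwarzschild radial coordinate in AdS units. Since $dT/dC>1$, every point of the axis outside the horizon is of type A.
* Flat space in Rindler coordinates has $T=\zeta$ and $C=Q=0$. Every point with $\zeta>0$ is of type A.

For even $d$, the cone (3.5) thus exists locally in all three. The last two are exact supergravity backgrounds, so the counterexample does not depend on neglecting the backreaction of a uniform flux.

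### 3.3 The complete list of angles

We now show that there are no other angles.

**Theorem 1.** *Consider a conic solution with a non-degenerate apex. If $d=2$, then $k_0^2=1/2$. If $d\ge3$, exactly one of the following holds.*

1. *$a\equiv0$, the apex is of type B, and $k_0^2=1/(2d-2)$.*
2. *$a\not\equiv0$ and $a_0=0$, the apex is of type A, and $k_0^2=(3d+2)/16$.*
3. *$a_0\neq0$ and $k_0^2=1/2$.*

*In case 1, and whenever the apex is of type A, the solution is one of those constructed above.*

All estimates below are for small $\rho$. The letter $K$ denotes positive constants, and $X\asymp Y$ means that $X/Y$ lies between two positive constants. Unit intervals refer to $t$. We need one lemma.

**Lemma.** *Let $s(t)>0$ be defined for all $t\le t_0$, and suppose $(\ln s)^\cdot\le K-ns^2$ with $n>0$. Then $s^2\le K/n$.*

**Proof.** The function $g=s^{-2}-n/K$ satisfies $\dot g\ge-2Kg$, so $e^{2Kt}g$ is nondecreasing. Since $g>-n/K$, its limit as $t\to-\infty$ is nonnegative. Hence $g\ge0$. $\square$

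#### 3.3.1 Proof for an apex of type A

*Step 1: $ns^2$ is bounded.* Since $da/d\rho=\rho a'$ is bounded, so is $\rho S$. Equations (2.6) and (2.9) give

$$p=\frac{k^2+2ns^2}M+O(\rho S),\tag{3.7}$$

and $(\ln T)^\cdot=O(\rho)$. For $n>0$, (2.8) then gives $(\ln s)^\cdot\le K-ns^2$, and the Lemma applies. So $ns^2$, $p$ and $(\ln Z)^\cdot$ are bounded. In particular, $Z$ changes by at most a fixed factor over a unit interval.

*Step 2: $Z\asymp1$.* Suppose $Z$ is unbounded. Then $Z\to\infty$ and $S\to\infty$ uniformly on a sequence of unit intervals. On these intervals $|a'|/S\to1$ and $\mu\to0$, and for $n>0$ also $u/R=s/S\to0$. Thus $|\nu|\to1$.

By the type A condition, $\Lambda$ is then bounded away from zero, so it has one sign on each interval. Integrating (2.7) gives an unbounded change in $k$, which is impossible. Hence $Z$ is bounded, $\rho S\to0$, and $p>0$ by (3.7).

Now integrate (2.7) over any unit interval near the apex. The left side has modulus at least $|k_0|/2$, and $\Lambda$ is bounded. With Step 1, this bounds $Z$ from below.

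It follows that $a'$ has a fixed sign and

$$|a'|\asymp\rho^{-1/2},\qquad|a-a_0|\asymp\rho^{3/2}.\tag{3.8}$$

In particular, $a\equiv0$ is impossible at a type A apex.

*Step 3: the angle.* If $a_0\neq0$, then $s\to0$ and $(\ln Z)^\cdot\to1-2k_0^2$. Since $\ln Z$ is bounded, $k_0^2=1/2$.

If $a_0=0$, then (3.8) gives $R\asymp\rho^{3/2}$, $s\asymp1$ and $\chi\to1$. Hence

$$(\ln s)^\cdot=G(s)+o(1),\qquad G(s)=2(1-s)(1+ns)-k_0^2 .$$

If $s$ had no limit, it would cross some level with $G\neq0$ in both directions arbitrarily close to the apex, which this equation forbids. So $s\to s_0>0$, and $G(s_0)=0$. Now $(\ln R)^\cdot\to2s_0$, and $R\asymp\rho^{3/2}$ forces $s_0=3/4$. Therefore

$$k_0^2=\frac12\Big(1+\frac{3n}4\Big)=\frac{3d+2}{16}.$$

*Step 4: uniqueness.* In both cases $p$ and $\Lambda$ converge, and $(\ln Z)^\cdot\to0$. Integrating (2.7) over unit intervals shows that $Z$ converges to its fixed-point value. Also $h\to k_0$, and $b\to0$ by (3.8). So the solution lies on the unstable curve found in Sec. 3.1 or Sec. 3.2.

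#### 3.3.2 Proof for an apex of type B

Orient $\zeta$ so that $k_0>0$. Because $T^2$ has a simple zero,

$$T\asymp\rho^{1/2},\qquad(\ln T)^\cdot\to\frac12,\qquad\rho\Lambda\to\frac1{2k_0}.$$

Using (2.9), equations (2.6) and (2.7) become

$$p=k^2+2ns^2+O(\rho^{1/2}S^2),\qquad \dot k=\Big(\frac1{2k_0}+o(1)\Big)S^2-k(1+k^2+2ns^2).\tag{3.9}$$

*Step 1: $S$ is bounded.* The second equation gives

$$S^2\le4k_0\dot k+K(1+ns^2).\tag{3.10}$$

For $n>0$, (2.8) and (3.9) give $(\ln s)^\cdot\le K-\frac32ns^2+K\rho^{1/2}S^2$. Inserting (3.10), we obtain

$$(\ln s)^\cdot\le K-ns^2+K_1\rho^{1/2}\dot k$$

for some constant $K_1>0$. The Lemma then applies to $s\exp(-K_1\rho^{1/2}k)$, so $ns^2$ is bounded.

By (3.10), the integral of $S^2$ over a unit interval is bounded. Since $|(\ln S)^\cdot|\le KS^2$, so is the variation of $\ln S$. Hence $S$ is bounded, and

$$(\ln S)^\cdot=\tfrac12+2ns\chi-k_0^2-2ns^2+o(1).\tag{3.11}$$

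*Step 2: the angle.* As $\ln S$ is bounded, the right side of (3.11) can only converge to zero. If $n=0$ or $a_0\neq0$, then $ns\to0$, so $k_0^2=1/2$.

If $a\equiv0$, then $s\chi=1$ and $s^2\to1+k_0^2$, so $(d-1)k_0^2=1/2$. The solution tends to the flux-free fixed point of Sec. 3.2, and is therefore the one found there.

*Step 3: no other case occurs.* Suppose $n\ge1$, $a_0=0$ and $a\not\equiv0$. By Step 1, $a=O(u)$, so $s\asymp1$ and $\Pi\asymp\rho^{1/2}u^n$. Since $C'=O(1/\rho)$, equation (2.3) takes the form

$$(\Pi a')'=\frac{q\,\Pi}{u^2}\,a,\qquad q=ns^2+O(\rho^{1/2})>0 .$$

Regard this as a linear equation for $a$. Then $a$ and $a'$ never vanish together. The function $\Pi aa'$ is therefore strictly increasing, and it tends to zero at the apex. Thus $x=ua'/a$ is finite and positive. It obeys

$$\dot x=2x(1-x)+2q-px=2(1-x)(x+ns^2)-k_0^2x+o(1)\,(1+x).$$

Since $k_0\ne0$ and $s$ is bounded, there is a $\delta>0$ such that $\dot x\le-\delta x^2$ whenever $x\ge1-\delta$. If $x$ ever reached $1-\delta$, it would diverge at a finite earlier value of $t$. So $x<1-\delta$ near the apex.

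Integrating gives $|a|\ge u^{1-\delta}/K$, which contradicts $a=O(u)$. This completes the proof of Theorem 1. $\square$

The last step shows that for $d\ge4$ the angle (1.1) is incompatible with any nonzero $U(m)$-invariant flux, however weak.

## 4 Universality in D0-brane mechanics

### 4.1 Linear perturbations

Near the apex of (3.6) the flux is large, and the brane behaves as a fluid of D0-branes. Take $a$ as the coordinate and put $w=u/a$. In the background (3.1),

$$E=\int da\,a^n\Big[(1+w^2)^{n/2}\sqrt{1+u_a^2+2uf_a^2}+cf\Big].$$

Expand to first order in the small quantities $w^2$, $u_a^2$ and $uf_a^2$. Dropping total derivatives gives the near-apex energy

$$E_0=\int da\,a^m\Big[\frac a2w_a^2-\frac\kappa w+w\Big(f_a-\frac{\sqrt\kappa}w\Big)^2\Big],\qquad \kappa=\frac{c^2}{4m^2}.\tag{4.1}$$

With no point force at the apex, its equations are

$$wf_a=\sqrt\kappa,\qquad aw_{aa}+(m+1)w_a=\frac\kappa{w^2},\tag{4.2}$$

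and the cone is $w^3=9\kappa a/(3m+1)$. In the radial variable $2\sqrt a$, the second equation is $\nabla^2w=\kappa/w^2$ in $d+2$ dimensions. This is the equation of an electrostatically deflected membrane, whose singular solution is known to become stable in dimension eight [8].

The same threshold can be seen directly here. The second-order variation of (4.1) about the cone is

$$\int da\,a^m\Big[\frac a2(\delta w_a)^2-\frac{3m+1}{9a}(\delta w)^2+w\Big(\delta f_a+\frac{\sqrt\kappa\,\delta w}{w^2}\Big)^2\Big].$$

For compactly supported variations, Hardy's inequality reads

$$\int da\,a^{m+1}(\delta w_a)^2\ge\frac{m^2}4\int da\,a^{m-1}(\delta w)^2,$$

and its constant is sharp. So the variation is nonnegative if $9m^2\ge24m+8$.

If this condition fails, scaling gives two functions $\delta w$ with disjoint supports for which the first two terms have negative integral. Some combination of them has $\int da\,\delta w/w^2=0$. The last term can then be cancelled by a compactly supported $\delta f$.

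Thus, for the near-apex energy and $U(m)$-invariant variations, the D6–D0 and D8–D0 cones are stable, while the D2–D0 and D4–D0 cones are unstable. This agrees with the quadratic factor of (3.4), whose discriminant is $(9m^2-24m-8)/4$. For $m=1$ its roots are $(-5\pm i\sqrt{23})/4$, which match the exponents of [3] once the perturbation is divided by $\rho$. For $m=2$ they are $-2\pm i\sqrt5/2$.

### 4.2 Noncommutative cones

HKM noted that higher-derivative terms need not be small at an apex. For the magnetized cone we can go beyond the DBI action by using D0-brane matrix mechanics [9,10]. With a uniform force along $X^{d+1}$, the static equations are

$$\sum_J[X^J,[X^J,X^I]]+c\,\delta^{I,d+1}=0 .\tag{4.3}$$

Let $b_1,\dots,b_m$ be annihilation operators and $\hat\ell=\sum_ib_i^\dagger b_i$. On finite combinations of Fock states, set

$$W_i=\frac{X^{2i-1}+iX^{2i}}{\sqrt2}=\sqrt{w_{\hat\ell}}\;b_i,\qquad X^{d+1}=f_{\hat\ell}.\tag{4.4}$$

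Ansätze of this kind were used for noncommutative instantons [11]. Arnlind, Hoppe and Kontsevich [12] used a similar one with $c=0$ and $m=1$, and obtained a related recursion for the catenoid.

The squared radius $\sum_{I\le d}(X^I)^2$ at level $\ell$ is $\rho_\ell^2=(\ell+m)w_\ell+\ell w_{\ell-1}$.

**Theorem 2.** *For every $w_0>0$ and real $f_0$ there is a unique solution of (4.3) of the form (4.4). It satisfies*

$$\lim_{\ell\to\infty}\frac{f_\ell^2}{\rho_\ell^2}=\frac{3m+1}8 .$$

**Proof.** *The recursion.* Put $\delta_\ell=f_{\ell+1}-f_\ell$ and $\Delta_\ell=w_{\ell+1}-w_\ell$. The equation for $X^{d+1}$ is

$$2(\ell+m)w_\ell\delta_\ell-2\ell w_{\ell-1}\delta_{\ell-1}=c.$$

By induction from $\ell=0$, it gives $w_\ell\delta_\ell=\sqrt\kappa$.

The $W_i$ commute, so the Jacobi identity turns the remaining equations into

$$[D,W_j]+[X^{d+1},[X^{d+1},W_j]]=0,\qquad D=\sum_i[W_i,W_i^\dagger].$$

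At level $\ell$, $D$ equals $D_\ell=(\ell+m)w_\ell-\ell w_{\ell-1}$. The equation says $D_{\ell+1}-D_\ell=\delta_\ell^2$, that is,

$$(\ell+m+1)\Delta_\ell-\ell\Delta_{\ell-1}=\frac\kappa{w_\ell^2}.\tag{4.5}$$

This is a discrete form of (4.2).

*Bounds.* Multiply (4.5) by $B_\ell=\binom{\ell+m}m$ and sum. The left side telescopes, and

$$\Delta_\ell=\frac\kappa{m+1}\,\frac{\sum_{j\le\ell}B_jw_j^{-2}}{\sum_{j\le\ell}B_j}.\tag{4.6}$$

So $w_\ell$ exists for all $\ell$ and increases. Then $\Delta_\ell\ge\kappa/[(m+1)w_\ell^2]$, which gives $w_{\ell+1}^3\ge w_\ell^3+3\kappa/(m+1)$. Inserting the resulting lower bound in (4.6) gives $\Delta_\ell=O(\ell^{-2/3})$. Hence $w_\ell\asymp\ell^{1/3}$.

*Convergence.* Define $y_\ell=\ell^{-1/3}w_\ell$ and $v_\ell=\ell^{2/3}\Delta_{\ell-1}-y_\ell/3$. They stay in a compact subset of the half-plane $y>0$. Equation (4.5) becomes

$$y_{\ell+1}-y_\ell=\frac{v_\ell}\ell+O(\ell^{-2}),\qquad v_{\ell+1}-v_\ell=-\frac{(m+\frac23)v_\ell+U_y(y_\ell)}\ell+O(\ell^{-2}),$$

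where $U(y)=\frac{3m+1}{18}y^2+\kappa/y$. The minimum of $U$ is at $y_*^3=9\kappa/(3m+1)$, and $U_{yy}\asymp1$ on the relevant range. For small $\xi>0$, the function

$$H=\tfrac12v^2+U(y)-U(y_*)+\xi v(y-y_*)$$

satisfies $H\asymp v^2+(y-y_*)^2$. Its increment is $O(\ell^{-2})$ plus $1/\ell$ times

$$-(m+\tfrac23-\xi)v^2-\xi(y-y_*)U_y-\xi(m+\tfrac23)v(y-y_*).$$

For small $\xi$ this expression is at most $-H/K$. Thus

$$H_{\ell+1}\le\Big(1-\frac1{K\ell}\Big)H_\ell+O(\ell^{-2}).$$

Since $\sum1/\ell$ diverges and $\sum\ell^{-2}$ converges, $H_\ell\to0$ and $y_\ell\to y_*$.

Finally, $\rho_\ell^2\sim2y_*\ell^{4/3}$, and $w_\ell\delta_\ell=\sqrt\kappa$ gives $f_\ell\sim\frac{3\sqrt\kappa}{2y_*}\ell^{2/3}$. Hence $f_\ell^2/\rho_\ell^2\to9\kappa/(8y_*^3)=(3m+1)/8$. $\square$

The apex is replaced by a core of radius $\sqrt{mw_0}$, and the angle does not depend on that radius. This derivation of (3.5) makes no use of the DBI equations.

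As a power-counting estimate, take $c\ll1$ and $w_0\sim c^{2/3}$. The core then has radius of order $c^{1/3}$, and outside it the commutators are of order $\sqrt{c\rho}$. We therefore expect both descriptions to apply in the wide range $c^{1/3}\ll\rho\ll1/c$.

## 5 Conclusion and discussion

The angle of a D-brane cone with a non-degenerate apex does not depend on the axisymmetric metric, dilaton or form fields in (2.2). In this respect the conjecture of [2] is correct. However, the dimension does not fix the angle. One must also know whether the cone carries flux, and whether an instanton-like singularity sits at its apex. These data select one of the three values (1.2).

Our classification covers static branes with $U(d/2)$-invariant flux, or with no flux. Less symmetric cones may have other shapes. The stability found for $d=6,8$ concerns symmetric variations of the near-apex energy, and we have not established stability against general perturbations.

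In AdS/CFT we have constructed the magnetized D7-brane cone, with $\cot^2\theta=7/8$, only near its apex. The coefficient of the power-law meson energy spectrum derived in [2] is proportional to $\cot^2\theta$. If the magnetized solution extends to the boundary with the asymptotics assumed there, that coefficient is larger by the factor $21/4$. It would be interesting to identify the corresponding state of the gauge theory.

## A Reduction of the D-brane action

The metrics of [2] contain $\mathsf B(d\bar\rho^2+d\bar\zeta^2)+g\bar\rho^2d\Omega^2_{d-1}$. We take $\mathsf B$ and $g$ to be smooth in $\bar u=\bar\rho^2/2$ and $\bar\zeta$. Regularity requires them to be equal on the axis.

Put $u=g\bar u$. A function $\zeta$ has gradient orthogonal to that of $u$ if

$$2(g+\bar ug_{\bar u})\,\zeta_{\bar u}+g_{\bar\zeta}\,\zeta_{\bar\zeta}=0 .$$

This equation is non-characteristic at $\bar u=0$. It has a smooth local solution equal to proper length on the axis, and this gives the coordinates of Sec. 2.2.

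For $d=2m$, write $d\Omega^2_{d-1}=\eta^2+ds^2_{\mathbf{CP}^{n}}$ with $d\eta=2\omega$, where $\omega$ is the Kähler form. Then

$$F=da\wedge\eta+2a\,\omega .$$

Along the cone, the sum of the induced metric and $F$ is block diagonal. The $(du,\eta)$ block has determinant $M+Nk^2+a'^2=S^2$. Each of the other $n$ blocks has determinant $\rho^4+4a^2=4R^2$. The DBI density is therefore $2^nTR^nS\,du\wedge{\rm vol}_{S^{d-1}}$.

An $SO(d)$-invariant RR potential has either no legs or all $d-1$ legs on the sphere. The first kind couples to

$$\frac{F^m}{m!}=2^na^n\,da\wedge{\rm vol}_{S^{d-1}}$$

and gives the term containing $C$. The second kind, in a gauge with no $d\zeta$ component, gives the term containing $Q$. Dropping the common factor yields (2.2).

Up to a gauge transformation, $a(\rho)\eta$ is the most general $U(m)$-invariant one-form on $\mathbf R^{2m}\setminus\{0\}$. By the principle of symmetric criticality for compact groups [13], solutions of the reduced equations solve the unreduced ones.
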